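# The sharp threshold for detecting finite-rank nonlinear dependence between high-dimensional vectors

Claude

*Autonomous unpublished manuscript*

*Abstract:* We determine when finite-rank dependence between two random vectors can be detected if their dimensions are proportional to the sample size. The vectors are standard Gaussian except in finitely many unknown directions, where their joint law is any law of finite relative entropy. The mutual information between the two factors of the distance covariance matrix, divided by the sample size, converges to an explicit variational expression. Where this limit is positive, a single permutation test, which needs no knowledge of the model, is consistent and has the optimal error exponent. In the interior of the region where it vanishes, and under a smoothness condition, the joint law of the two samples and the product of its marginals are mutually contiguous, so no test is consistent. This holds even when each sample has detectable structure of its own. In contrast, the eigenvalues of the distance covariance matrix never give a consistent test against a smooth uncorrelated alternative.

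## 1. Introduction

The distance covariance of Székely, Rizzo and Bakirov (2007) vanishes exactly when two random vectors $x\in\mathbb R^p$ and $y\in\mathbb R^q$ are independent. For fixed $(p,q)$ it yields a test of
$$H_0:\ x\text{ and }y\text{ are independent}$$
that is consistent against every alternative with finite first moments. This property is lost in high dimensions. Székely and Rizzo (2013) corrected the bias of the statistic, and Zhu et al. (2020) found that the corrected version responds, to leading order, only to linear correlation.

Li, Wang and Yao (2021), hereafter LWY, asked whether nonlinear dependence can still be detected from $n$ observations in the Marčenko–Pastur regime
$$n\to\infty,\qquad (p/n,\,q/n)\to(c_1,c_2)\in(0,\infty)^2. \tag{1.1}$$
From the data matrices $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_n)$ they formed
$$D_x=\frac{X^\top X}{p}+\frac{\operatorname{tr}X^\top X}{pn}I_n,\qquad D_y=\frac{Y^\top Y}{q}+\frac{\operatorname{tr}Y^\top Y}{qn}I_n,$$
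and the *distance covariance matrix* $S_{xy}=P_nD_xP_nD_yP_n$, where $P_n$ is the centering matrix. They found its limiting spectrum, exhibited outliers in a finite-rank model with dependent but uncorrelated vectors, and proposed these outliers as a detector. The underlying question remained open: which finite-rank dependence can be detected under (1.1), by any method?

Sharp answers are known for linear dependence. Bao et al. (2019) located the transition of the sample canonical correlations. For standard Gaussian vectors with one canonical correlation $\varrho$, Du, Hu and Lepsveridze (2026) showed that the threshold over all tests is $\varrho^4=c_1c_2$. They also treat correlated spiked matrices, as do Li (2025) and Yang, Sen and Lu (2026). These thresholds mark the point at which any signal first becomes visible. Testing $H_0$ is a different problem, because each vector may have visible structure that says nothing about dependence.

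This paper makes three contributions. First, we show that the spectrum of $S_{xy}$ cannot consistently detect uncorrelated dependence (Theorem 2.1). In the Gaussian rank-one random-sign model of LWY, the outlier is also present, at the same place, when the vectors are made independent.

Second, we compute the limit of the mutual information $I(D_x;D_y)/n$ for every finite rank and every latent law of finite relative entropy (Theorem 3.1). For any dependent law the limit is positive once $n/(p+q)$ is large enough. Thus $D_x$ and $D_y$ do retain nonlinear dependence, although the spectrum of $S_{xy}$ does not.

Third, our main result shows that this limit gives the exact threshold for testing $H_0$ (Theorem 4.1). Above the threshold one permutation test is consistent against all such alternatives. Below it no test is consistent, even if the latent law is known.

A formula of our type for one hidden direction in one vector goes back to replica calculations such as that of Reimann and Van den Broeck (1996). Rigorous formulas are known for supervised models (Barbier et al., 2019; Aubin et al., 2018) and for low-rank signals in additive Gaussian noise (Reeves, 2020; Chen, Mourrat and Xia, 2022). Our model is in neither class. We follow the Hamilton–Jacobi method of the last paper and, like Reeves, exploit monotonicity in the matrix order. A matrix form of the inequality of Harris (1960) takes the place of convexity.

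The main difficulty is to pass from a mutual information of order $o(n)$ to contiguity. Contiguity to pure noise has been proved by truncated second moments (Perry et al., 2018) and by the cavity method (El Alaoui, Krzakala and Jordan, 2020). Here the null law itself contains a recoverable signal. We delete the unrecoverable directions from the ambient space and show that this changes the likelihood by a factor that is bounded in probability.

Section 2 gives the model and the result on $S_{xy}$. Section 3 gives the limiting mutual information, and Section 4 the threshold. The proofs are in the Supplementary Material.

## 2. Finite-rank dependence and the distance covariance matrix

We write $\gamma$ for the standard Gaussian law and $g$ for an independent standard Gaussian vector, in whatever dimension is needed. Further, $\mathsf D$ is relative entropy, $|\cdot|$ is the Euclidean or Frobenius norm, $A\cdot B=\operatorname{tr}A^\top B$, and $K$ is a constant that may change between occurrences.

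Fix $k_1,k_2$ and put $k=k_1+k_2$. A *frame* is a matrix $V=\operatorname{diag}(V_x,V_y)$ with $V_x\in\mathbb R^{p\times k_1}$, $V_y\in\mathbb R^{q\times k_2}$ and $V^\top V=I_k$.

**Assumption (a).** The dimensions satisfy (1.1).

**Assumption (b).** The stacked vectors $w_i=(x_i,y_i)$ are independent copies of
$$w=V\xi+(I-VV^\top)g,\qquad \xi=(\xi^x,\xi^y)\sim\mu. \tag{2.1}$$
Here $V$ is an unknown frame, and $\mu$ is a fixed law on $\mathbb R^{k_1}\times\mathbb R^{k_2}$ with $\mathsf D(\mu\|\gamma)<\infty$. We put $\rho=d\mu/d\gamma$.

**Assumption (c).** The function $\ell=\log\rho$ is $C^3$, its second and third derivatives grow at most polynomially, and
$$\ell(\xi)\le K+(\tfrac12-\tfrac1K)|\xi|^2,\qquad|\nabla\ell(\xi)|\le K(1+|\xi|).$$

Every finite mixture of nondegenerate Gaussian laws satisfies (c). Let $\mu^\otimes=\mu_x\otimes\mu_y$ be the product of the marginals of $\mu$, so that $H_0$ holds if and only if $\mu=\mu^\otimes$.

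Let $\mathbb P_{\mu,V}$ be the law of the sample and $\mathbb P_\mu$ its average over a uniform frame. Relative to pure Gaussian noise, $\mathbb P_\mu$ has density
$$Z_\mu=\int\prod_{i=1}^n\rho(v^\top w_i)\,dv .$$
By rotation invariance, $Z_\mu$ is a function of $(D_x,D_y)$, and the law of $(D_x,D_y)$ does not depend on $V$. Note that $\mathbb P_{\mu^\otimes}$ is the product of the laws of $X$ and $Y$ under $\mathbb P_\mu$.

A sequence of tests is *consistent* if its power tends to one while its level stays below some $\alpha<1$. Two sequences of laws are *mutually contiguous* if the same sequences of events have vanishing probability under both. Mutual contiguity rules out consistent tests.

**Theorem 2.1.** *Suppose that (b) and (c) hold and that $\operatorname{Cov}(\xi^x,\xi^y)=0$. For any sequences $p,q,V$, the laws of the full spectrum of $S_{xy}$ under $\mathbb P_{\mu,V}$ and $\mathbb P_{\mu^\otimes,V}$ are mutually contiguous. The same holds for every function of the sample mean and sample covariance matrix of $w$.*

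## 3. Limiting mutual information between $D_x$ and $D_y$

Let $\mathbb S$ be the space of symmetric block-diagonal matrices with blocks of sizes $k_1,k_2$. Let $\mathbb S_+$ be its positive semidefinite cone, $\mathbb A=\{A\in\mathbb S:0\preceq A\preceq I\}$, and $C=\operatorname{diag}(c_1I_{k_1},c_2I_{k_2})$. For $A\in\mathbb A$, let $\mu_A$ be the law of $A^{1/2}\xi+(I-A)^{1/2}g$, and put
$$\Psi_\mu(A)=\mathsf D(\mu_A\|\gamma),\qquad \kappa(A)=-\tfrac12\operatorname{tr}C\{A+\log(I-A)\}.$$
The function $\kappa$ is convex. It is strictly increasing on $\{A\prec I\}$ and infinite elsewhere. Define
$$\Phi_\mu(t)=\max_{A\in\mathbb A}\{t\Psi_\mu(A)-\kappa(A)\},\qquad \mathcal I(t)=\Phi_\mu(t)-\Phi_{\mu^\otimes}(t). \tag{3.1}$$

**Theorem 3.1.** *Suppose that (a) and (b) hold, and take $\lfloor tn\rfloor$ observations, where $t>0$. Then $n^{-1}\log Z_\mu\to\Phi_\mu(t)$ and $n^{-1}\log(Z_\mu/Z_{\mu^\otimes})\to\mathcal I(t)$ in $L^1(\mathbb P_\mu)$. In particular,*
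$$\frac1nI(D_x;D_y)\longrightarrow\mathcal I(t).$$
*The maximum in (3.1) has a greatest maximizer $A(t)$. It is nondecreasing in $t$, and it is the only maximizer for all but countably many $t$.*

The function $\mathcal I$ is continuous. It is nondecreasing, because discarding observations cannot increase mutual information. Define the critical value
$$t_*=t_*(\mu,c_1,c_2)=\sup\{t\ge0:\mathcal I(t)=0\}.$$
By (3.1), $\mathcal I(t)/t\to I(\xi^x;\xi^y)$ as $t\to\infty$. Hence $t_*<\infty$ whenever $x$ and $y$ are dependent.

**Remark 3.1.** We have
$$\Psi_\mu=\Psi_{\mu^\otimes}+J, \tag{3.2}$$
where $J(A)$ is the mutual information between the two blocks of $\mu_A$. The matrix $A(t)$ measures how well $V$ can be estimated. Its range is the space of recoverable latent directions.

## 4. Application to testing independence of two high-dimensional vectors

### 4.1. The detection threshold

Call a density relative to $\gamma$ *elementary* if it is proportional to a function taking positive rational constant values on finitely many disjoint dyadic cubes and on the complement of their union. Let $\mu^{(1)},\mu^{(2)},\dots$ list the laws with elementary densities, over all ranks $(k_1,k_2)$. Put
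$$Z^*=\sum_j2^{-j}Z_{\mu^{(j)}},\qquad \mathcal E_n=\frac{Z^*(X,Y)}{\frac1{n!}\sum_\pi Z^*(X,Y^\pi)} .$$
Here $Y^\pi$ is $Y$ with its columns permuted by $\pi$, and $Z_{\mu^{(j)}}$ is read as $1$ if its ranks exceed $(p,q)$. The statistic $\mathcal E_n$ is a function of $(D_x,D_y)$ and involves neither $\mu$, the ranks, nor $V$. Normalizing a likelihood over permutations is due to Lehmann and Stein (1949), and mixing over histograms is a standard device of universal coding.

**Theorem 4.1.**

*(i) If $x$ and $y$ are independent, with arbitrary distributions, then $\mathbb P(\mathcal E_n\ge1/\alpha)\le\alpha$ for all $n$ and $\alpha$. Under (a) and (b), for every sequence of frames,*
$$n^{-1}\log\mathcal E_n\to\mathcal I(1)\quad\text{in probability}.$$
*Hence, if $t_*<1$, this test has power tending to one at level $e^{-n\beta}$ for every $0<\beta<\mathcal I(1)$. For $\beta>\mathcal I(1)$, every test of $H_0$ at level $e^{-n\beta}$ has power tending to zero under $\mathbb P_\mu$.*

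*(ii) Suppose that (a)–(c) hold and $t_*>1$. Then $\mathbb P_\mu$ and $\mathbb P_{\mu^\otimes}$ are mutually contiguous. Hence no test of $H_0$ is consistent against $\mathbb P_\mu$.*

The critical sample size is therefore $t_*n$. Part (ii) rests on the following result, which says that unrecoverable directions are also undetectable, whatever else can be recovered.

**Theorem 4.2.** *Suppose that (a)–(c) hold and that $A(1)$ and $A(t_1)$ have the same range for some $t_1>1$. Let $\Pi$ be the orthogonal projection onto this range. Then $\mathbb P_\mu$ and $\mathbb P_{\mu_\Pi}$ are mutually contiguous.*

**Remark 4.1.** Contiguity is preserved if $x$ and $y$ are multiplied by invertible matrices, and if these are known the test applies after whitening. We make no optimality claim for unknown covariances or non-Gaussian noise, and we do not treat the critical case $t_*=1$. We also do not claim that $\mathcal E_n$ can be computed in polynomial time.

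### 4.2. Two families of examples

**Corollary 4.1.** *Suppose that (a)–(c) hold and that $x$ and $y$ are each standard Gaussian. Then*
$$t_*=\inf\{\kappa(A)/J(A):\ A\in\mathbb A,\ J(A)>0\}.$$
*If $x$ and $y$ are also uncorrelated, the total variation distance between $\mathbb P_\mu$ and $\mathbb P_{\mu^\otimes}$ tends to $0$ when $t_*>1$ and to $1$ when $t_*<1$.*

For a bivariate normal $\mu$ with correlation $\varrho$ and $A=\operatorname{diag}(a,b)$, we have $J(A)=-\frac12\log(1-\varrho^2ab)$. Comparing power series gives $t_*=\sqrt{c_1c_2}/\varrho^2$, the threshold of Du, Hu and Lepsveridze (2026).

Next consider the Gaussian rank-one model of LWY,
$$y=\varepsilon\theta\,uv^\top x+e. \tag{4.1}$$
Here $u,v$ are uniform unit vectors, $x,e$ are standard Gaussian, and $\varepsilon$ is a random sign drawn anew for each observation, all independently. This is (2.1) with $\xi^y=\varepsilon\theta\xi^x+g$, and (c) holds.

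**Corollary 4.2.** *Consider model (4.1) under (a). No test of $H_0$ is consistent if*
$$c_1>2\Big(\frac{\theta^2}{1+\theta^2}\Big)^2.$$
*The test based on $\mathcal E_n$ is consistent if*
$$\theta^4>c_2\quad\text{and}\quad c_1<2\Big(\frac{\theta^4-c_2}{\theta^4+\theta^2}\Big)^2 .$$

**Remark 4.2.** For $c_1=c_2=2$ (their Model 4), LWY find an outlier when $\theta>1.52$. By Corollary 4.2, no test is consistent there for any $\theta$. Their limit theorem is not in question. By Theorem 2.1 the outlier has the same limit when $x$ in (4.1) is replaced by an independent copy, so it reflects the spike $\theta^2uu^\top$ in the covariance of $y$.

For $(c_1,c_2)=(0.1,0.2)$ (their Model 5), the outlier needs $\theta>1.2$, whereas dependence is detectable for all $\theta\ge0.82$. As $\theta\to\infty$ both bounds tend to $c_1=2$, the weak recovery threshold of real phase retrieval (Mondelli and Montanari, 2019).

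# Supplementary Material

We write $\Psi=\Psi_\mu$, $\phi(r)=r\log r$, $\mathcal X=(w_1,\dots,w_n)$ and $\Xi=(\xi_1,\dots,\xi_n)$. Monotonicity of matrices refers to the order $\preceq$.

## A. Technical tools

For $A\in\mathbb A$ put $\rho_A(z)=\mathbb E\rho(z+(I-A)^{1/2}g)$. Take $z\sim N(0,A)$ and $\xi=z+(I-A)^{1/2}g$, and weight their joint law by $\rho(\xi)$. Call the result $\nu_A$. Under $\nu_A$ we have $\xi\sim\mu$ and $z=A\xi+(A-A^2)^{1/2}g$. Also $\Psi(A)=\mathbb E\phi(\rho_A(A^{1/2}g))$.

**Lemma A.1.**

*(i) $\Psi$ is continuous and nondecreasing on $\mathbb A$.*

*(ii) If $R\in\mathbb A$ is a nondecreasing function of finitely many independent real variables, then $\mathbb E\Psi(R)\ge\Psi(\mathbb ER)$.*

*(iii) Assume (c) and $A\prec I$. Under $\nu_A$, the variables $s=\nabla\log\rho_A(z)$ and $H=\nabla^2\log\rho_A(z)$ satisfy*
$$s=\mathbb E[\nabla\ell(\xi)\mid z]=(I-A)^{-1}(\mathbb E[\xi\mid z]-z),$$
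$$H=\mathbb E[\nabla^2\ell(\xi)\mid z]+\operatorname{Cov}(\nabla\ell(\xi)\mid z)=(I-A)^{-1}\operatorname{Cov}(\xi\mid z)(I-A)^{-1}-(I-A)^{-1}.$$
*The first two derivatives of $\Psi$ in a direction $B\in\mathbb S_+$ are $\frac12\mathbb E s^\top Bs$ and $\frac12\mathbb E\operatorname{tr}\{(HB)^2\}$. Both are continuous in $A$.*

*Proof.* The map $A\mapsto\rho_A(A^{1/2}\cdot)$ is continuous in $L^1(\gamma)$, as one sees by approximating $\rho$ with bounded continuous functions. The variables $\phi(\rho_A(A^{1/2}g))$ are uniformly integrable by Jensen's inequality. This gives continuity.

Write a standard Gaussian $\xi$ as a sum of independent $z_1,\dots,z_4$ with covariances $A,B,B',I-A-B-B'$, and weight by $\rho(\xi)$. The weighted law of $(z_1,z_2)$ has entropy $\Psi(A+B)$ relative to the unweighted one, and similarly for the other subsets. Thus $\Psi$ is nondecreasing, and
$$\Psi(A+B+B')-\Psi(A+B)-\Psi(A+B')+\Psi(A)=I(z_2;z_3\mid z_1)\ge0. \tag{A.1}$$

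For (ii) we may assume that $\Psi$ is smooth. Indeed, if $A'$ has a smooth density supported in the interior of $\mathbb A$, then $\mathbb E\Psi((1-\delta)A+\delta A')$ is smooth, inherits the inequality (A.1), and tends to $\Psi(A)$ uniformly as $\delta\to0$. By (A.1), $\nabla\Psi$ is then nondecreasing.

Bounded nondecreasing $\mathbb S$-valued functions $F,G$ of independent variables satisfy $\mathbb E[F\cdot G]\ge\mathbb EF\cdot\mathbb EG$. For one variable this follows from $(F(\omega)-F(\omega'))\cdot(G(\omega)-G(\omega'))\ge0$, and in general by conditioning and induction. With $R_r=\mathbb ER+r(R-\mathbb ER)$ we get
$$\frac d{dr}\mathbb E\Psi(R_r)=\mathbb E[\nabla\Psi(R_r)\cdot(R-\mathbb ER)]\ge0,\qquad 0\le r\le1.$$

The formulas for $s$ and $H$ follow by differentiating either $\rho$ or the Gaussian kernel. Realize the variable $z$ for $A+rB$ as $z+B^{1/2}\beta_r$, with $\beta$ a Brownian motion. After weighting by $\rho(\xi)$, this process has drift $Bs$, and Girsanov's theorem gives the first derivative. Along the process, $s$ is a martingale with diffusion coefficient $HB^{1/2}$, which gives the second. All moments of $s$ and $H$ are bounded uniformly in $A$ by Jensen's inequality. This justifies both steps and gives continuity. ∎

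**Lemma A.2.** *Assume (c). Let $\Pi\in\mathbb A$ be a projection, $\sigma=\Pi\xi$ and $\zeta=\xi-\sigma$. Then $\mathbb E[e^{|\zeta|^2/K}\mid\sigma]\le e^{K(1+|\sigma|^2)}$. Moreover, $\mu_\Pi$ and $\mu^\otimes$ satisfy (c).*

*Proof.* The Lebesgue density of $\mu$ lies between $e^{-K(1+|\xi|^2)}$ and $Ke^{-|\xi|^2/K}$. This gives the first claim, and then $\mathbb E[|\zeta|^j\mid\sigma]\le K_j(1+|\sigma|)^j$ by Jensen's inequality. The gradient of a marginal log-density is the conditional mean of the corresponding part of the joint gradient. Its higher derivatives are polynomials in conditional moments of derivatives of $\ell$. So the bounds in (c) pass to marginals. ∎

**Lemma A.3.** *Fix a frame $V$ and a projection $\Pi\in\mathbb A$, and put $W=V(I-\Pi)$. A uniform frame $v$ can be written*
$$v=\bar v(I-T^\top T)^{1/2}+WT,\qquad T=W^\top v,$$
*where $\bar v$ is uniform among frames with $W^\top\bar v=0$ and is independent of $T$. We have $|v-\bar v|\le2|T|$ and $\mathbb E|T|^2=O(1/n)$, and $-T$ has the law of $T$. On the space of block-diagonal matrices with $\Pi T=0$, of dimension $m$ say, $T$ has density at most*
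$$Kn^{m/2}\exp\{-\tfrac n2\operatorname{tr}(CT^\top T)+o(n)|T|^2\}.$$

This follows from invariance under rotations fixing $W$ and from the following fact (Eaton, 1989, Chapter 7). For $p\ge r+r'$, an $r'\times r$ corner $T$ of a Haar orthogonal $p\times p$ matrix has density proportional to $\det(I-T^\top T)^{(p-r-r'-1)/2}$ on $\{T^\top T\prec I\}$.

**Lemma A.4** (Guo, Shamai and Verdú, 2005). *Let $\Theta$ be a bounded random vector and $O_r=\sqrt r\,\Theta+g$. Then*
$$I(\Theta;O_1)=\tfrac12\int_0^1\mathbb E|\Theta-\mathbb E[\Theta\mid O_r]|^2dr,\qquad \mathsf D(\operatorname{law}O_1\|\gamma)=\tfrac12\int_0^1\mathbb E|\mathbb E[\Theta\mid O_r]|^2dr .$$

We use this lemma conditionally on other data.

## B. Proofs

### B.1. Proof of Theorem 2.1

Two matrices with the same value of $(\mathcal X\mathbf 1,\mathcal X\mathcal X^\top)$ differ by right multiplication by an orthogonal matrix fixing $\mathbf 1$. Such a multiplication conjugates $S_{xy}$, so its spectrum is a function of this pair. It also preserves the law of the noise in (2.1). Hence the conditional law of $(\mathcal X\mathbf 1,\mathcal X\mathcal X^\top)$ given $\Xi$ depends only on $\sum_i(\xi_i,\xi_i\xi_i^\top)$, through a kernel that does not involve $\mu$. It suffices to prove mutual contiguity for this sum.

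Under $\mu$ and $\mu^\otimes$ the summands have the same mean and have finite nondegenerate covariances. A sum of $k+1$ of them has a density, because this is so under $\gamma$. Under these conditions the central limit theorem holds in total variation (Prokhorov's theorem; see Bally and Caramellino, 2016). The two Gaussian limits are mutually absolutely continuous, which proves the claim. ∎

### B.2. Proof of Theorem 3.1

We enlarge the model. For $(t,h)\in[0,\infty)\times\mathbb S_+$, let $V$ be uniform, and let the data $\mathcal D$ consist of $\lfloor tn\rfloor$ observations together with
$$O=\sqrt n\,Vh^{1/2}+G.$$
Here $G$ has the block shape of $V$ and independent standard Gaussian entries. The density of $\mathcal D$ relative to pure noise is
$$Z=\int\prod_i\rho(v^\top w_i)\exp\{\sqrt n\,O\cdot vh^{1/2}-\tfrac n2\operatorname{tr}h\}\,dv .$$
Write $\langle\cdot\rangle$ for the posterior average over $v$, and $V^1,V^2$ for independent posterior draws. Given $\mathcal D$, the true $V$ is another such draw. Put
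$$M=\langle v\rangle,\qquad Q_n(t,h)=\mathbb EM^\top M\in\mathbb A,\qquad F_n(t,h)=n^{-1}\mathbb E\log Z .$$

Independent channels $O$ of strengths $h$ and $B$ are together equivalent, by sufficiency, to one of strength $h+B$. So $Q_n$ is nondecreasing in $(t,h)$, and Lemma A.4 gives
$$F_n(t,h+B)-F_n(t,h)=\tfrac12\int_0^1Q_n(t,h+rB)\cdot B\,dr,\qquad B\in\mathbb S_+. \tag{B.1}$$
One more observation increases $nF_n$ by
$$\mathbb E\phi(\langle\rho(v^\top g)\rangle)\in[0,\Psi(I)]. \tag{B.2}$$
We shall prove that, locally uniformly,
$$F_n(t,h)\to\hat f(t,h):=\max_{A\in\mathbb A}\{t\Psi(A)+\tfrac12h\cdot A-\kappa(A)\}. \tag{B.3}$$

*Step 1. Concentration: $\mathbb E|\log Z-\mathbb E\log Z|=o(n)$, uniformly for bounded $(t,h)$.*

By invariance we may condition on $V$. Let $L_i$ be the ratio of $Z$ to its version without observation $i$. Then $\mathbb E[1/L_i]\le1$ and $\mathbb E[L_i/\rho(\xi_i)]\le1$. Since $\log\rho(\xi_i)$ is integrable, the variables $\log L_i$ are uniformly integrable.

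Reveal $w_1,w_2,\dots$ in turn, and then $G$. The $i$th martingale difference of $\log Z$ equals that of $\log L_i$. Truncating at level $r$ bounds the $L^1$ norm of their sum by
$$Kr\sqrt n+Kn\,\mathbb E\big[|\log L_1|;\,|\log L_1|>r\big].$$
The last difference has variance at most $n\operatorname{tr}h$, by the Gaussian Poincaré inequality. Divide by $n$, and let $n\to\infty$ and then $r\to\infty$.

*Step 2. Consequences of stability.*

Call a bounded sequence $(t_n,h_n)$ *stable with limit $A$* if $Q_n(t_n,h_n)\to A$ and
$$\delta(\epsilon):=\limsup_n\operatorname{tr}\{Q_n(t_n,h_n+\epsilon I)-A\}\to0\quad\text{as }\epsilon\downarrow0 .$$
Part (i) below is an overlap concentration result of the kind proved by Barbier (2021).

**Lemma B.1.** *Along a stable sequence the following hold.*

*(i) $M^\top M$, $V^{1\top}M$ and $V^{1\top}V^2$ tend to $A$ in probability.*

*(ii) If $I(V;\mathcal T\mid\mathcal D)=o(n)$, then $\mathbb E|\mathbb E[V\mid\mathcal D,\mathcal T]-M|^2\to0$.*

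*(iii) Let $\mathbf g$ have a fixed number $l$ of independent standard Gaussian columns, and let $u_1,\dots,u_m\in L^1(\gamma^{\otimes l})$. Then*
$$\big(M^\top\mathbf g,\ (\langle u_j(v^\top\mathbf g)\rangle)_j\big)\Rightarrow\big(\mathbf z,\ (u_{j,A}(\mathbf z))_j\big).$$
*Here $\mathbf z$ has independent $N(0,A)$ columns, and $u_A(\mathbf z)$ is the average of $u(\mathbf z+(I-A)^{1/2}\mathbf g')$ over a standard Gaussian $\mathbf g'$.*

*Proof.* Let $O'$ be a further channel of strength $\epsilon I$. It lowers the minimal mean squared error $\operatorname{mmse}(V\mid\mathcal D)=k-\operatorname{tr}Q_n$ by at most $\delta(\epsilon)+o(1)$.

(i) Let $\lambda$ be the largest eigenvalue of the posterior covariance of $V$, viewed as a vector. Linear regression on $O'$ along the corresponding eigenvector lowers the error by $n\epsilon\lambda^2/(1+n\epsilon\lambda)\ge\lambda-1/(n\epsilon)$. So $\mathbb E\lambda\to0$. Each entry of $(V^1-M)^\top V^2$ and $(V^1-M)^\top M$ has conditional second moment at most $\lambda$. It therefore suffices to treat $M^\top M$.

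For $B\in\mathbb A$, let $Z^+$ be the density after adding a channel of strength $\epsilon B$. By Lemma A.4 and Jensen's inequality,
$$\frac2{n\epsilon}\mathbb E[\log Z^+-\log Z\mid\mathcal D]\ge M^\top M\cdot B .$$
The gap has mean at most $\delta(\epsilon)+o(1)$, and the left side concentrates by Step 1. Letting $\epsilon\downarrow0$ shows that $M^\top M\cdot B$ concentrates around its mean.

(ii) By Lemma A.4 and the chain rule,
$$\tfrac{n\epsilon}2\operatorname{mmse}(V\mid\mathcal D,\mathcal T)\ge I(V;O'\mid\mathcal D,\mathcal T)\ge I(V;O'\mid\mathcal D)-o(n)\ge\tfrac{n\epsilon}2\operatorname{mmse}(V\mid\mathcal D,O')-o(n).$$
So $\mathcal T$ lowers the error by at most $\delta(\epsilon)+o(1)$, for every $\epsilon$.

(iii) For bounded Lipschitz $u$, expand $\mathbb E\{\langle u(v^\top\mathbf g)\rangle-u_A(M^\top\mathbf g)\}^2$. Each of the three expectations has the form $\mathbb Eu(\mathbf a)u(\mathbf b)$ with $(\mathbf a,\mathbf b)$ conditionally Gaussian. By (i), the covariance of each column pair tends to $\left(\begin{smallmatrix}I&A\\A&I\end{smallmatrix}\right)$ in all three cases. So the mean square tends to zero, and the claim follows for such $u$. It extends to $L^1$ because $u\mapsto\langle u(v^\top\mathbf g)\rangle$ and $u\mapsto u_A(\mathbf z)$ are $L^1$ contractions. ∎

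*Step 3. The limiting equation.*

By (B.1), (B.2) and the Arzelà–Ascoli theorem, it suffices to identify an arbitrary subsequential limit $f$ of $F_n$. This limit is Lipschitz and nondecreasing.

First take $t=0$. Let $V^G$ have independent $N(0,1/p)$ and $N(0,1/q)$ entries in its two blocks, and let $V$ be its polar factor, so that $\mathbb E|V-V^G|^2\to0$. The corresponding outputs $O^G$ and $O$ have the same covariance, and $O^G$ is Gaussian. Their entropies therefore differ by
$$\mathsf D(\operatorname{law}O\|\operatorname{law}O^G)\le Kn\,\mathbb E|V-V^G|^2=o(n).$$
Since $F_n(0,h)=\frac12\operatorname{tr}h-I(V;O)/n$, we obtain
$$f(0,h)=\psi(h):=\tfrac12\operatorname{tr}h-\tfrac12\operatorname{tr}C\log(I+C^{-1}h)=\hat f(0,h).$$
The last maximum is attained at $A=h(C+h)^{-1}$.

Call $(t,h)$ *regular* if $t>0$, $h\succ0$ and $f$ is differentiable there. Almost every point is regular. By (B.1), $F_n$ is convex along directions in $\mathbb S_+$, and these directions span $\mathbb S$. So at a regular point the constant sequence is stable, with limit $Q(t,h):=2\nabla_hf(t,h)$. By Lemma B.1(iii), the increment (B.2) then tends to $\Psi(Q(t,h))$; uniform integrability holds because $-1\le\phi(\langle\rho\rangle)\le\langle\phi(\rho)\rangle$. Dominated convergence gives
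$$\partial_tf=\Psi(Q)\quad\text{a.e.},\qquad Q\text{ is nondecreasing on regular points}. \tag{B.4}$$

Choose a basis $(e_j)$ of $\mathbb R\times\mathbb S$ inside $[0,\infty)\times\mathbb S_+$. Let $\omega=\sum_j\omega_je_j$, with independent uniform $\omega_j\in[0,1]$. Put $f_\epsilon(t,h)=\mathbb Ef((t,h)+\epsilon\omega)$, and define $\hat f_\epsilon$ likewise. These functions are $C^1$ up to the boundary and lie within $K\epsilon$ of $f$ and $\hat f$. Fix $t_{\max}<\infty$.

*Step 4. The bound $f\ge\hat f$.*

Apply Lemma A.1(ii) to $R=Q_n((t,h)+\epsilon\omega)$ and let $n\to\infty$. By (B.4),
$$\partial_tf_\epsilon\ge\Psi(2\nabla_hf_\epsilon). \tag{B.5}$$
Fix $A\prec I$ and $\eta>0$. Since $f_\epsilon\ge\psi$, the function $f_\epsilon-t\Psi(A)-\frac12h\cdot A+\eta t$ tends to infinity with $|h|$. So it attains its minimum on $[0,t_{\max}]\times\mathbb S_+$.

At a minimum with $t>0$ we would have $2\nabla_hf_\epsilon\succeq A$ and $\partial_tf_\epsilon\le\Psi(A)-\eta$, contradicting (B.5). So the minimum is at $t=0$, where the function is at least $\psi(h)-\frac12h\cdot A\ge-\kappa(A)$. Let $\epsilon,\eta\to0$ and maximize over $A$.

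*Step 5. The bound $f\le\hat f$.*

Let $A_\omega$ be the almost surely unique maximizer in (B.3) at $(t,h)+\epsilon\omega$. Then $\partial_t\hat f_\epsilon=\mathbb E\Psi(A_\omega)$ and $2\nabla_h\hat f_\epsilon=\bar A:=\mathbb EA_\omega$. Each $A_\omega$ is within $K\epsilon$ of being optimal at $(t,h)$. Comparing with $\bar A$ and using the convexity of $\kappa$, we get
$$\partial_t\hat f_\epsilon\ge\Psi(\bar A)-K\epsilon/t. \tag{B.6}$$

Suppose that $f-\hat f-\eta t>2b$ somewhere in $[0,t_{\max}]\times\mathbb S_+$, with $\eta,b>0$. Note that $f-\hat f_\epsilon\le f-\psi\le t\Psi(I)$. So for small $\epsilon$ the function $f-\hat f_\epsilon-\eta t-\epsilon\operatorname{tr}h$ attains a maximum larger than $b$, at a point $(t_0,h_0)$ with $t_0\Psi(I)\ge b$.

Let $Q^+$ be a limit point of $Q(t',h')$ along regular points tending to $(t_0,h_0)$ with $t'>t_0$ and $h'\succ h_0$. By (B.1) and (B.4), for $B\in\mathbb S_+$ and small $r>0$,
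$$f(t_0,h_0+rB)-f(t_0,h_0)\ge\tfrac r2Q^+\cdot B,\qquad f(t_0,h_0)-f(t_0-r,h_0)\le r\Psi(Q^+).$$
Combine these with maximality and (B.6), and let $r\downarrow0$. With $\bar A$ evaluated at $(t_0,h_0)$, this gives
$$Q^+\preceq\bar A+2\epsilon I,\qquad\Psi(Q^+)\ge\Psi(\bar A)+\eta-K\epsilon/t_0 .$$
As $\epsilon\to0$, this contradicts Lemma A.1(i) on the compact set $\mathbb A$. So (B.3) holds.

*Step 6. Conclusion.*

Step 1 and (B.3) give $n^{-1}\log Z_\mu\to\Phi_\mu(t)$ in $L^1$. Next, $Z_{\mu^\otimes}=Z_{\mu_x\otimes\gamma}Z_{\gamma\otimes\mu_y}$, and each factor depends on one sample only. Applying the same result to each factor gives $n^{-1}\log Z_{\mu^\otimes}\to\Phi_{\mu^\otimes}(t)$ in $L^1(\mathbb P_\mu)$. By sufficiency, $I(D_x;D_y)=\mathbb E\log(Z_\mu/Z_{\mu^\otimes})$.

Let $A$ maximize $t\Psi-\kappa$, and let $(t',h')$ be regular with $t'>t$. For $0\preceq B\preceq h'$,
$$\tfrac12A\cdot B\le f(t,B)-f(t,0)\le\tfrac12Q(t',h')\cdot B,$$
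so $A\preceq Q(t',h')$. Also $Q(t',h')$ is the maximizer in (B.3) at $(t',h')$, so its limit points as $(t',h')\to(t,0)$ maximize $t\Psi-\kappa$. Hence there is a greatest maximizer $A(t)$, it is nondecreasing in $t$, and
$$Q(t',h')\to A(t)\quad\text{as }(t',h')\to(t,0),\ t'>t. \tag{B.7}$$
The convex function $\Phi_\mu$ is differentiable outside a countable set. Where it is, all maximizers share the value of $\Psi$, and hence of $\kappa$. Since $\kappa$ is strictly increasing, they all equal $A(t)$. ∎

### B.3. Proof of Theorem 4.2

*Step 1. Reduction to three ratios.*

Put $A=A(1)$ and
$$U=V\Pi,\qquad W=V(I-\Pi),\qquad\sigma_i=\Pi\xi_i,\qquad\zeta_i=\xi_i-\sigma_i.$$
We work in the enlarged model for $\mu$, with $n$ observations and $h=\epsilon_n\Pi$. Here $\epsilon_n\downarrow0$ so slowly that the error in (B.3) is $o(\epsilon_n)$ near $(1,0)$.

This model is stable with limit $A$, and remains so if one or two observations are removed. Indeed, (B.1) and (B.3) give $\liminf Q_n\cdot\Pi\ge\operatorname{tr}A$, while monotonicity and (B.7) give the required upper bounds.

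Let $\bar{\mathcal D}$ consist of $W$ and the projections of $w_1,\dots,w_n,O$ onto the orthogonal complement of the columns of $W$. Given $W$, this is the enlarged model in that complement, with frame $U$ and latent variable $\sigma$. We call it the *reduced model*. Its function $\Psi$ is the restriction of ours to matrices supported on the range of $\Pi$, so its greatest maximizer is again $A$. We choose $\epsilon_n$ so that the same stability holds for it.

Let $Z^0$ be $Z$ with $\mu$ replaced by $\mu_\Pi$. Let $\bar Z$ and $\bar Z^0$ be the corresponding integrals over uniform frames $\bar v$ with $W^\top\bar v=0$. Given $W$, both are probability densities for the projected data, and $\bar Z^0$ is the true one. We shall prove
$$\bar Z/\bar Z^0=O_p(1),\qquad\bar Z^0/Z^0=O_p(1),\qquad Z/\bar Z=O_p(1). \tag{B.8}$$

Multiplying gives $Z/Z^0=O_p(1)$. After discarding $O$, this shows that $\mathbb P_\mu$ is contiguous to $\mathbb P_{\mu_\Pi}$. Since $\mathbb E[Z^0/Z]=1$, we also get
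$$\bar Z^0/\bar Z=(\bar Z^0/Z^0)(Z^0/Z)(Z/\bar Z)=O_p(1).$$
This is the reverse contiguity in the reduced dimensions. Raising $p$ and $q$ beforehand by the numbers of deleted directions gives it in dimensions $(p,q)$. So (B.8) proves the theorem.

*Step 2. The first two ratios.*

The first ratio has mean one. For the second, decompose $v$ as in Lemma A.3 and put $a_i=\bar v^\top w_i$. Then
$$v^\top w_i=(I-T^\top T)^{1/2}a_i+T^\top\zeta_i. \tag{B.9}$$
Replacing $\bar v$ by $v$ changes the exponent involving $O$ by at most
$$K\sqrt{n\epsilon_n}\,(|O||T|^2+|W^\top O||T|),\qquad\text{where }\ \mathbb E|O|^2\le Kn,\quad\mathbb E|W^\top O|^2\le K. \tag{B.10}$$

Let $\ell^0=\log(d\mu_\Pi/d\gamma)$. By Jensen's inequality, $\log(Z^0/\bar Z^0)$ is at least the average of $\sum_i\{\ell^0(v^\top w_i)-\ell^0(a_i)\}$ minus that of (B.10). In this average $T$ has its prior law, and $\bar v$ has the posterior law defined by $\bar Z^0$.

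Symmetrize in $T\mapsto-T$. By Taylor's formula and Lemma A.2, each summand is then bounded by $|T|^2$ times a polynomial in $|a_i|$ and $|\zeta_i|$. Because $\bar Z^0$ is the true density, $a_i$ has unconditional law $\mu_\Pi$. Since $\mathbb E|T|^2=O(1/n)$, the negative part of $\log(Z^0/\bar Z^0)$ has bounded mean. This proves the second bound in (B.8).

*Step 3. The posterior mean is asymptotically a function of $\bar{\mathcal D}$.*

Let $\bar M=\mathbb E[U\mid\bar{\mathcal D}]$. We claim that
$$\mathbb E|M-\bar M|^2\to0. \tag{B.11}$$
Decompose a posterior draw $V^1$ into $(\bar V^1,T^1)$. By Lemma B.1(i),
$$T^1=(I-\Pi)V^\top V^1\to(I-\Pi)A=0\quad\text{in probability}.$$

Let $\Delta(v)$ be the log-integrand of $Z$ at $v$ minus its value at $\bar v$. By (c),
$$|\Delta(v)|\le K|T|\,(n+\|\mathcal X\|_{\rm op}^2+|O|^2),$$
and the last factor is $O(n)$ in $L^2$. Let $\bar\pi$ be the normalized integrand of $\bar Z$, which is a function of $\bar{\mathcal D}$. The posterior has density $e^\Delta\bar Z/Z$ relative to $\bar\pi\otimes\operatorname{law}(T)$. Therefore
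$$I(U;\bar V^1\mid\bar{\mathcal D})\le\mathbb E\,\mathsf D\big(\operatorname{law}(\bar V^1\mid V,\mathcal D)\,\|\,\bar\pi\big)\le\mathbb E\Delta(V^1)-\mathbb E\log(Z/\bar Z)\le o(n).$$
The last step uses $T^1\to0$ for the first term, and Jensen's inequality with $\mathbb E|T|\to0$ for the second.

Lemma B.1(ii), applied to the reduced model, now gives $\mathbb E[(U-\bar M)\cdot\bar V^1]\to0$. We may replace $\bar V^1$ by $V^1$. Since $\mathbb E[V^1\mid V,\mathcal D]=M$,
$$\mathbb E[\bar M\cdot M]=\mathbb E[U\cdot V^1]+o(1)\to\operatorname{tr}A.$$
Both $\mathbb E|M|^2$ and $\mathbb E|\bar M|^2$ also tend to $\operatorname{tr}A$, so (B.11) follows.

*Step 4. A law of large numbers.*

Let $\bar M_{-i}$ be $\bar M$ computed without observation $i$, and put $z_i=\bar M_{-i}^\top w_i$. This is a function of $\bar{\mathcal D}$. Let $(z,\xi)\sim\nu_A$, and let $\xi^1$ be a conditionally independent copy of $\xi$ given $z$. We claim that, for continuous $\chi$ of polynomial growth,
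$$\frac1n\sum_i\chi(\xi_i,\bar V^{1\top}w_i,z_i)\to\mathbb E\chi(\xi,\xi^1,z)\quad\text{in probability}. \tag{B.12}$$

Let $\langle\cdot\rangle_-$ and $M_-$ refer to the full model without observations 1 and 2, and put $\mathbf w=(w_1,w_2)$. For bounded continuous $\chi_1,\chi_2,\chi_3$, Bayes' formula gives
$$\mathbb E\big[\chi_1(V^\top\mathbf w)\chi_2(V^{1\top}\mathbf w)\chi_3(M_-^\top\mathbf w)\big]=\mathbb E\left[\frac{\langle(\chi_1\rho^{\otimes2})(v^\top\mathbf g)\rangle_-\,\langle(\chi_2\rho^{\otimes2})(v^\top\mathbf g)\rangle_-}{\langle\rho^{\otimes2}(v^\top\mathbf g)\rangle_-}\chi_3(M_-^\top\mathbf g)\right].$$
The integrand on the right is bounded by $K\langle\rho^{\otimes2}\rangle_-$, which is uniformly integrable. By Lemma B.1(iii), the triples $(\xi_i,V^{1\top}w_i,M_-^\top w_i)$, $i=1,2$, converge in law to independent copies of $(\xi,\xi^1,z)$.

Nested conditional expectations whose $L^2$ norms have the same limit are close in $L^2$. With (B.11), this gives $\bar M_{-i}-M_-\to0$ for $i=1,2$. This difference is independent of $w_i$ given $V$, so we may replace $M_-^\top w_i$ by $z_i$. By (B.9) and $T^1\to0$, we may also replace $V^1$ by $\bar V^1$.

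Exchangeability and Chebyshev's inequality now give (B.12) for bounded $\chi$. All moments of $\xi_i$, $z_i$ and $V^{1\top}w_i\sim\mu$ are bounded. On $\{|T^1|\le1/2\}$ so are those of $\bar V^{1\top}w_i$, by (B.9). The general case follows by truncation.

*Step 5. Optimality conditions.*

At a maximizer $A$ of $t\Psi-\kappa$ we have $A\prec I$, and the gradient $N\in\mathbb S$ satisfies $N\preceq0$ and $N\cdot A=0$. So $N$ is supported on $\ker A$. On that subspace $\nabla\kappa$ vanishes and $\nabla\Psi\succeq0$, so $N=0$. The second derivative in every direction $B\in\mathbb S_+$ is therefore nonpositive. By Lemma A.1(iii),
$$t\,\mathbb Es^\top Bs=\operatorname{tr}\{CA(I-A)^{-1}B\},\qquad t\,\mathbb E\operatorname{tr}\{(HB)^2\}\le\operatorname{tr}\big[C\{(I-A)^{-1}B\}^2\big]. \tag{B.13}$$

Return to $t=1$. Taking $B=I-\Pi$ gives $\mathbb E[\zeta\mid z]=(I-\Pi)s=0$. Now $z$ is $A\sigma$ plus independent Gaussian noise, and Gaussian convolution is injective on finite signed measures. Hence
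$$\mathbb E[\zeta\mid\sigma]=0. \tag{B.14}$$

Put $\Gamma(\sigma)=\mathbb E[\zeta\zeta^\top\mid\sigma]$ and $H_\perp=(I-\Pi)H(I-\Pi)$. By Lemma A.1(iii),
$$H_\perp=\mathbb E[\Gamma(\sigma)\mid z]-(I-\Pi).$$
The same formula holds at $A(t_1)$, which has the same range. Since $A\preceq A(t_1)$, the variable $z$ for $A$ is a noisy version of the one for $A(t_1)$. So $H_\perp$ is a conditional expectation of its counterpart at $A(t_1)$. Jensen's inequality and (B.13) at $t_1$ give the strict bound
$$\mathbb E\operatorname{tr}\{(H_\perp B)^2\}\le t_1^{-1}\operatorname{tr}(CB^2)\qquad\text{for }B\in\mathbb S_+,\ \Pi B=0. \tag{B.15}$$

*Step 6. A negative definite quadratic form.*

For vectors $a,s\in\mathbb R^k$ define
$$\Upsilon(T;a,s,\sigma)=\operatorname{tr}\Big[\Gamma(\sigma)\,T\big\{\nabla^2\ell(a)+(\nabla\ell(a)-s)(\nabla\ell(a)-s)^\top\big\}T^\top\Big]-\nabla\ell(a)^\top T^\top Ta .$$
Evaluate it at $a=\xi^1$, $s=s(z)$ and $\sigma=\Pi\xi$. Given $z$, the matrix in braces has mean $H$ and is independent of $\Gamma(\sigma)$. Gaussian integration by parts gives
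$$\mathbb E[\xi\nabla\ell(\xi)^\top]=\int\nabla^2\rho\,d\gamma=\mathbb E[H+ss^\top].$$
Hence $\mathbb E\Upsilon=\mathbb E\operatorname{tr}(H_\perp THT^\top)-\mathbb E|Ts|^2$ for block-diagonal $T$ with $\Pi T=0$.

Put $R=T(I-A)^{-1/2}$ and $\tilde H=(I-A)^{1/2}H(I-A)^{1/2}$. The identity in (B.13), with $B=T^\top T$, gives
$$\mathbb E\Upsilon-\operatorname{tr}(CT^\top T)=\mathbb E\operatorname{tr}(H_\perp R\tilde HR^\top)-\operatorname{tr}(CR^\top R).$$
Let $B_1=(RR^\top)^{1/2}$ and $B_2=(R^\top R)^{1/2}$. The singular value decomposition of $R$ and the Cauchy–Schwarz inequality give
$$\mathbb E\operatorname{tr}(H_\perp R\tilde HR^\top)\le\big[\mathbb E\operatorname{tr}\{(H_\perp B_1)^2\}\ \mathbb E\operatorname{tr}\{(\tilde HB_2)^2\}\big]^{1/2}\le t_1^{-1/2}\operatorname{tr}(CR^\top R).$$
The last step uses (B.15) for $B_1$, and (B.13) for $B=(I-A)^{1/2}B_2(I-A)^{1/2}$.

So the form $\mathbb E\Upsilon-\operatorname{tr}(CT^\top T)$ is negative definite. It remains so if $s(z)$ is replaced by a bounded continuous function $\tilde s(z)$ that is close enough in $L^4$. Thus, for some $b>0$,
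$$\mathbb E\Upsilon(T;\xi^1,\tilde s(z),\Pi\xi)-\operatorname{tr}(CT^\top T)\le-5b|T|^2. \tag{B.16}$$

*Step 7. The third ratio.*

Define
$$\Theta(T;a,s,\zeta)=\ell\big((I-T^\top T)^{1/2}a+T^\top\zeta\big)-\ell(a)-\zeta^\top Ts,\qquad\Lambda(T;a,s,\sigma)=\log\mathbb E[e^\Theta\mid\sigma].$$
For bounded $s$ and $|T|\le1/2$, we have $|\Theta|\le K|T|(1+|a|^2+|\zeta|^2)$. The first three derivatives of $\Theta$ in $T$ are bounded by polynomials in $|a|$ and $|\zeta|$.

Tilt the law of $\zeta$ given $\sigma$ by $e^\Theta$. By Lemma A.2, for $|T|$ below a small constant the tilted mean of $e^{|\zeta|^2/K}$ is at most $e^{K(1+|a|^2+|\sigma|^2)}$. So by Jensen's inequality all tilted moments of $\zeta$ are polynomially bounded, and hence so is the third derivative of $\Lambda$. By (B.14) its first derivative at $T=0$ vanishes. Taylor's formula gives
$$\big|\Lambda-\tfrac12\Upsilon\big|\le K|T|^3(1+|a|+|\sigma|)^K. \tag{B.17}$$

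Put $s_i=\tilde s(z_i)$, and let $\mathcal F$ be generated by $(V,\bar{\mathcal D},O)$. The $s_i$, the $\sigma_i$ and $\bar\pi$ are $\mathcal F$-measurable. Given $\mathcal F$, the $\zeta_i$ are independent, with the laws of $\zeta$ given $\sigma=\sigma_i$. By (B.14), $\sum_i\zeta_is_i^\top=O_p(\sqrt n)$. So the event
$$\Omega_r=\Big\{\big|\textstyle\sum_i\zeta_is_i^\top\big|\le r\sqrt n,\ \ |O|\le r\sqrt n,\ \ |W^\top O|\le r\Big\}$$
has probability at least $1-K/r^2$.

For $\delta>0$, let $\mathcal G$ be the $\mathcal F$-measurable set of frames $\bar v$ such that
$$\sum_i\Lambda(T;\bar v^\top w_i,s_i,\sigma_i)-\tfrac n2\operatorname{tr}(CT^\top T)\le-2bn|T|^2\quad\text{for all }|T|\le\delta .$$
By (B.12), (B.16) and (B.17), we can fix $\delta$ so small that $\mathbb P(\bar V^1\in\mathcal G)\to1$. Let $Z_{\mathcal G}$ be the part of the integral $Z$ over $\{\bar v\in\mathcal G,\ |T|\le\delta\}$. Then
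$$\mathbb E[Z_{\mathcal G}/Z]=\mathbb P(\bar V^1\in\mathcal G,\ |T^1|\le\delta)\to1 .$$

On $\Omega_r$, (B.9) and (B.10) give
$$\Delta(v)\le\sum_i\Theta(T;a_i,s_i,\zeta_i)+Kr\sqrt n\,|T|+o(n)|T|^2.$$
Integrating out the $\zeta_i$ and using the density bound of Lemma A.3, we get for large $n$
$$\mathbb E\big[1_{\Omega_r}Z_{\mathcal G}/\bar Z\ \big|\ \mathcal F\big]\le Kn^{m/2}\int e^{-bn|T|^2+Kr\sqrt n|T|}\,dT .$$
The right side is finite and does not depend on $n$. Hence $Z/\bar Z=O_p(1)$, which completes (B.8). ∎

### B.4. Proof of Theorem 4.1

*Part (i).* Under $H_0$, $(X,Y^\pi)$ has the law of $(X,Y)$ for every $\pi$. So $\mathbb E\mathcal E_n=1$, and Markov's inequality gives the level.

For the limit we may work under $\mathbb P_\mu$, by invariance. We use twice the following fact: a log-likelihood ratio whose mean under the numerator law is $o(n)$ is $o_p(n)$, because its negative part has mean at most one.

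Let $\rho_m$ be the conditional expectations of $\rho$ under $\gamma$, along increasing finite dyadic partitions that generate the Borel sets. Then
$$\mathsf D(\mu\|\rho_m\gamma)=\mathsf D(\mu\|\gamma)-\mathsf D(\rho_m\gamma\|\gamma)\to0.$$
Hence $\inf_j\mathsf D(\mu\|\mu^{(j)})=0$ among the laws of the correct ranks. Since $\mathbb E\log(Z_\mu/Z^*)\le j\log2+n\mathsf D(\mu\|\mu^{(j)})$, we get $\log(Z_\mu/Z^*)=o_p(n)$.

Let a tilde denote the average over permutations. Then $\tilde Z_\mu$ is the density of $(X,Y^\pi)$ for uniform $\pi$. Permutation-invariant statistics have the same law under this density as under $\mathbb P_\mu$. So $\tilde Z^*/\tilde Z_\mu=O_p(1)$, and by data processing
$$\mathbb E\log(\tilde Z_\mu/Z_{\mu^\otimes})=I(X;Y^\pi)\le I(\Xi^x;\Xi^{y,\pi}).$$
Let $[\cdot]$ be a finite quantization of $\mathbb R^{k_2}$. The matrix $[\Xi^y]^\pi$ depends on $\Xi^x$ only through its cell counts, and $\pi$ is independent of $\Xi^{y,\pi}$. Hence
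$$I(\Xi^x;\Xi^{y,\pi})\le O(\log n)+I(\Xi^x,\pi;\Xi^{y,\pi}\mid[\Xi^y]^\pi)=O(\log n)+n\{I(\xi^x;\xi^y)-I(\xi^x;[\xi^y])\}.$$
As $I(\xi^x;\xi^y)\le\mathsf D(\mu\|\gamma)<\infty$, the term in braces can be made arbitrarily small. So $\log(\tilde Z_\mu/Z_{\mu^\otimes})=o_p(n)$.

With $L=Z_\mu/Z_{\mu^\otimes}$, these bounds give $\log\mathcal E_n\ge\log L-o_p(n)$. In the other direction, $\mathbb E[\mathcal E_n/L]\le1$. Theorem 3.1 now gives the limit.

Finally, a test of $H_0$ at level $e^{-n\beta}$ has that level under $\mathbb P_{\mu^\otimes}$. For $\mathcal I(1)<\beta'<\beta$, its power is at most $\mathbb P_\mu(L>e^{n\beta'})+e^{n(\beta'-\beta)}$, which tends to zero.

*Part (ii).* Let $A^\otimes(t)$ be the greatest maximizer for $\mu^\otimes$. The ranges of $A(t)$ and $A^\otimes(t)$ are nondecreasing, so they change only finitely often. Choose $t\in(1,t_*)$ at which both ranges are locally constant and the maximizer for $\mu$ is unique.

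Since $\mathcal I(t)=0$, (3.2) shows that $J(A^\otimes(t))=0$ and that $A^\otimes(t)$ is also a maximizer for $\mu$. So $A^\otimes(t)=A(t)$. Let $\Pi$ project onto its range. As $J(A(t))=0$, the characteristic function of $A(t)^{1/2}\xi$ factorizes over the two blocks. The blocks of $\Pi\xi$ are therefore independent, that is, $\mu_\Pi=(\mu^\otimes)_\Pi$.

Apply Theorem 4.2 to $\mu$ and, by Lemma A.2, to $\mu^\otimes$, with $\lfloor tn\rfloor$ in place of $n$ and $C/t$ in place of $C$. Both laws are mutually contiguous with $\mathbb P_{\mu_\Pi}$, and hence with each other. Discarding all but $n$ observations preserves this. ∎

### B.5. Proofs of the corollaries

*Corollary 4.1.* Here $\mu^\otimes=\gamma$, so $\Psi=J$ and $\Phi_{\mu^\otimes}=0$. This gives the formula for $t_*$. The case $t_*<1$ follows from Theorem 4.1(i).

Let $t_*>1$ and let the vectors be uncorrelated. Then $A(t)=0$ for $t<t_*$, and Section B.3 applies with $\Pi=0$, $\Gamma=I$ and $Z=Z_\mu$. Let $Z_\delta$ be the part of $Z$ with $|T|\le\delta$. Since $T^1\to0$, we have $Z_\delta/Z\to1$ in probability. By (B.9),
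$$\mathbb EZ_\delta=\mathbb E\big[1_{\{|T|\le\delta\}}r(T)^n\big],\qquad r(T)=\int e^{\Lambda(T;a,0,0)}\mu(da).$$
Integration by parts gives $\int\Upsilon(T;a,0,0)\,\mu(da)=0$. By (B.17) and the bound $|\Lambda|\le K|T|(1+|a|^2)$, it follows that $r(T)=1+O(|T|^3)$. For small $\delta$, Lemma A.3 and dominated convergence give $\mathbb EZ_\delta\to1$.

Since $\mathbb E[1/Z]=1$, for every $\eta>0$,
$$\mathbb E\big[Z+Z^{-1}-2;\ Z\le(1+\eta)Z_\delta\big]\le\eta+o(1).$$
So $Z\to1$ in $\mathbb P_\mu$-probability, and the total variation distance tends to zero. ∎

*Corollary 4.2.* Put $\kappa_0(a)=-\frac12\{a+\log(1-a)\}$ and $\tau(b)=b\theta^2/(1+b\theta^2)$. Let $j(r)$ be the mutual information of the equal mixture of the two standard bivariate normal laws with correlations $\pm\sqrt r$. For $A=\operatorname{diag}(a,b)$,
$$J(A)=j(a\tau(b)),\qquad\Psi_{\mu^\otimes}(A)=\tfrac12\{b\theta^2-\log(1+b\theta^2)\},\qquad\kappa(A)=c_1\kappa_0(a)+c_2\kappa_0(b).$$

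Let $\iota(\lambda)$ be the mutual information between $\varepsilon$ and $\sqrt\lambda\,\varepsilon+g$. By Lemma A.4 and Jensen's inequality,
$$2\iota'(\lambda)=e^{-\lambda/2}\,\mathbb E\operatorname{sech}(\sqrt\lambda g)\ge e^{-\lambda}.$$
With $\lambda=r/(1-r)$, the chain rule gives $j(r)=-\frac12\log(1-r)-\mathbb E\iota(\lambda g^2)$. Therefore
$$2j'(r)\le1+\lambda-\frac{(1+\lambda)^2}{(1+2\lambda)^{3/2}}\le1+\lambda-(1+2\lambda)^{-1/2}\le2\lambda=4\kappa_0'(r).$$
Thus $j(a\tau)\le2\kappa_0(a\tau)\le2\tau^2\kappa_0(a)$. It follows that $\mathcal I(t)=0$ whenever $2t\tau(1)^2\le c_1$. Theorem 4.1(ii) gives the first claim.

If $\theta^4>c_2$, the maximizer for $\mu^\otimes$ at $t=1$ is $\operatorname{diag}(0,b_*)$, where
$$b_*=\frac{\theta^4-c_2}{\theta^4+c_2\theta^2},\qquad\tau(b_*)=\frac{\theta^4-c_2}{\theta^4+\theta^2}.$$
Relative to $\gamma$, the mixture defining $j$ has density $1+\frac r2(\xi_1^2-1)(\xi_2^2-1)+o(r)$ pointwise. Fatou's lemma gives $j(r)\ge r^2/2-o(r^2)$. Since $\kappa_0(a)=a^2/4+O(a^3)$, the condition $c_1<2\tau(b_*)^2$ implies
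$$\mathcal I(1)\ge j(a\tau(b_*))-c_1\kappa_0(a)>0$$
for small $a>0$. Theorem 4.1(i) gives the second claim. ∎
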